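# Cooling a mechanical oscillator to the optical loss limit with cold atoms and feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-frequency mechanical oscillators can be cooled by linking them optically to a remote controller, such as a detector, an atomic cloud or an optical circuit. We determine the lowest occupation that any controller can reach through a lossy link, for a resonantly driven cavity in the unresolved sideband regime. The lower bound has a closed form and holds for nonlinear, non-Gaussian and time-dependent quantum controllers at any coupling strength. On a reciprocal link, squeezed-light feedback, combined sympathetic and feedback cooling, and passive coherent feedback all stay above it. We then show that a modified atom-membrane system approaches the bound arbitrarily closely at weak coupling. The lattice light is recycled, and the feedback signal is taken from the atoms. Compared with the best of the earlier methods, this lowers the cooperativity needed for an occupation below one by up to a factor of two.

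## 1. Introduction

Mechanical oscillators coupled to atoms are candidates for quantum sensors and transducers, and most of these applications start from the motional ground state. A low-frequency membrane usually sits in a cavity too broad for sideband cooling, so its entropy has to be removed elsewhere. One option is to measure the reflected light and apply a force [1]. Another is to let the light form a lattice for laser cooled atoms [2, 3, 4]. Bennett *et al* proposed using both together [5]. Christoph *et al* realized this combination [6]. They reached $\bar n=16\pm1$ with feedback and found that the atoms changed the optimum by only a few percent.

Since then, measurement-based feedback has brought a membrane to $\bar n=0.29$ [7] and levitated particles below one phonon [8]. Squeezed light is known to improve this method [9]. Coherent feedback, which can outperform measurement [10], has been demonstrated with atomic spins [11] and with optical loops [12, 13], and further loops have been designed [14, 15, 16]. The work closest to ours is that of Guo and Gröblacher [15], who optimized passive loops behind a lossy line numerically. Their loops beat homodyne feedback at high cooperativity, but lose at low cooperativity because they have no gain.

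These studies treat particular families of controllers. The thermodynamic bound of [17] assumes a continuous position measurement, and even the search for the best linear coherent controller is in general a nonconvex problem [18]. To our knowledge, the optimum over all controllers has not been found.

In this paper we obtain that optimum. We prove a lower bound $\bar n_*$ on the occupation, equation (22), and construct an atom-membrane system that approaches it, equation (28). The work is analytical and reports no new measurement.

Sections 2 and 3 describe the link and derive the best performance of the established methods. Section 4 proves the bound, and section 5 presents the scheme that reaches it. Section 6 discusses the assumptions and experimental requirements.

## 2. Active feedback cooling

We consider a membrane mode $a=(q+ip)/\sqrt2$ with frequency $\omega_{\rm m}$, linewidth $\Gamma_{\rm m}$ and bath occupation $n_{\rm th}$, and set $\hbar=1$. The cavity is driven on resonance and its linewidth exceeds all other rates. The intracavity power is held fixed, since absorption limits it in practice [6]. It determines the rate $\Gamma$ at which radiation pressure shot noise adds phonons. We write $\Gamma_{\rm th}=\Gamma_{\rm m}n_{\rm th}$ and $C_{\rm q}=\Gamma/\Gamma_{\rm th}$.

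Light fields are fluctuations about the carrier, for example $c=(X_c+iY_c)/\sqrt2$ with $[c(t),c^\dagger(t')]=\delta(t-t')$. Power spectral densities (PSDs) are symmetrized and two-sided, so that a vacuum quadrature has PSD $1/2$.

The controller sends a field $c$ into a passive link, receives a field $d$, and may apply a classical force $F_{\rm fb}$. A fraction $\eta_1$ of $c$ reaches the mode $f$ that pushes the membrane. A fraction $\eta_2>0$ of the motional sidebands reaches $d$. The link also reflects $c$ into $d$ with a real amplitude $r$, where $|r|<1$. With $\tau=\sqrt{1-r^2}$, the linearized equations are

$$\dot a=-\left(i\omega_{\rm m}+\tfrac12\Gamma_{\rm m}\right)a+\sqrt{\Gamma_{\rm m}}\,b+i\sqrt\Gamma\,(f+f^\dagger)+\tfrac{i}{\sqrt2}F_{\rm fb},\tag{1}$$

$$d=rc+\tau u+i\sqrt{\eta_2\Gamma}\,(a+a^\dagger),\tag{2}$$

$$f=\sqrt{\eta_1}\,c+\beta u+\sqrt\ell\,w,\qquad \beta=\frac{\sqrt{\eta_2}-r\sqrt{\eta_1}}{\tau},\qquad \ell=1-\eta_1-\beta^2.\tag{3}$$

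Here $b$ is the thermal input, $u$ is the vacuum mode that loss mixes into $d$, and $w$ is the remaining vacuum mode in $f$. The value of $\beta$ follows because the overlap of $f$ and $d$ must equal $\sqrt{\eta_2}$.

A cavity with coupling efficiency $\eta_{\rm c}$ behind lines of transmission $T_1$ and $T_2$ has $\eta_i=T_i\eta_{\rm c}$ and $r=\sqrt{T_1T_2}\,(2\eta_{\rm c}-1)$. We call the link reciprocal if $\eta_1=\eta_2$.

It is useful to introduce three rates and one ratio,

$$M=\frac{\eta_2\Gamma}{1-r^2},\qquad K=\frac{\eta_1\Gamma}{1-r^2},\qquad L=\ell\,\Gamma,\qquad x=\frac{\Gamma_{\rm th}+L}{M}.\tag{4}$$

For a reciprocal link, $4M$ and $L$ already occur in [15] as the cooling rate and added heating of an ideal auxiliary cavity. We also define the fields $o=(d-rc)/\tau$ and $s=(c-rd)/\tau$. Equations (2) and (3) give

$$Y_o=Y_u+2\sqrt M\,q,\qquad X_s=\tau X_c-rX_u,\tag{5}$$

and the radiation pressure force becomes

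$$2\sqrt\Gamma\,X_f=2\sqrt M\,X_u+2\sqrt K\,X_s+2\sqrt L\,X_w.\tag{6}$$

Thus $M$ is a readout rate, $K$ an actuation rate and $L$ a heating rate.

In a linear scheme, the optical and feedback forces add up to $\Sigma(\omega)q(\omega)$ plus noise, with time dependence $e^{-i\omega t}$. Let $G={\rm Im}\,\Sigma(\omega_{\rm m})$ be the added damping and $S_F$ the noise PSD at $\omega_{\rm m}$. By weak coupling we mean that $\Gamma$, $\Gamma_{\rm m}$ and $G$ are scaled to zero together, at fixed $n_{\rm th}$ and fixed controller bandwidths. The displacement PSD then becomes Lorentzian, and its integral gives

$$(\Gamma_{\rm m}+G)(2\bar n+1)=\Gamma_{\rm m}(2n_{\rm th}+1)+S_F.\tag{7}$$

When comparing methods we take $r>0$ and the high-$Q$ limit, $\Gamma_{\rm m}\to0$ at fixed $\Gamma_{\rm th}$. Then $2\bar n+1=(2\Gamma_{\rm th}+S_F)/G$.

Homodyne feedback applies $F_{\rm fb}=iGY_d/(2\sqrt{\eta_2\Gamma})$. If the input is squeezed so that $X_c$ and $Y_c$ have PSDs $S/2$ and $1/(2S)$, we find

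$$S_F=2\Gamma(1-\eta_1+\eta_1S)+\frac{G^2}{8M}\left(1+\frac{r^2}{\tau^2S}\right).\tag{8}$$

For coherent light, $S=1$, minimizing over $G$ gives the familiar limit [1, 7]

$$2\bar n+1=\sqrt{(1+1/C_{\rm q})/\eta_2}.\tag{9}$$

If $S$ is free, the two terms that contain it have the minimal sum $\rho G$, where $\rho=r\sqrt{\eta_1/\eta_2}$. We use $(1-\eta_1)\Gamma=L+M(1-\rho)^2$ and minimize over $G$ to obtain

$$2\bar n+1=\rho+\sqrt{(1-\rho)^2+x}.\tag{10}$$

## 3. Sympathetic and coherent feedback cooling

Atoms in the standing wave of $c$ and $d$ sense the relative phase of the two beams [2, 3, 5]. The carrier amplitudes are in the ratio $1:r$, so this phase is proportional to $Y_d-rY_c$. The collective atomic coordinate $q_{\rm a}$ therefore couples through $H=-k_{\rm a}q_{\rm a}Y_o$, where $k_{\rm a}^2$ is proportional to the atom number.

Let $v$ be the light entering the lattice from the laser side, and let "out" label the light leaving on that side. The coupling gives

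$$X_c=X_v+\frac{rk_{\rm a}}{\tau}q_{\rm a},\qquad X_{\rm out}=X_d-\frac{k_{\rm a}}{\tau}q_{\rm a},\qquad Y_c=Y_v,\qquad Y_{\rm out}=Y_d.\tag{11}$$

For atoms resonant with the membrane and laser cooled at rate $\Gamma_{\rm a}$,

$$q_{\rm a}=\chi_{\rm a}\,(k_{\rm a}Y_o+\xi),\qquad \chi_{\rm a}=\frac{\omega_{\rm m}}{\omega_{\rm m}^2-\omega^2-i\omega\Gamma_{\rm a}}.\tag{12}$$

The noise $\xi$ has PSD $\Gamma_{\rm a}(2n_{\rm a}+1)$, where $n_{\rm a}$ is the occupation of the atomic bath. We define the atomic cooperativity $C_{\rm a}=k_{\rm a}^2/(4\Gamma_{\rm a})$.

With $v$ in vacuum, the atoms exert the force $2r\sqrt K\,k_{\rm a}q_{\rm a}$ and damp the membrane at the rate $\Gamma_{\rm sym}=16r\sqrt{MK}\,C_{\rm a}$. Adding homodyne feedback with damping $G_{\rm v}$ gives $G=\Gamma_{\rm sym}+G_{\rm v}$ and

$$S_F=2\Gamma+\frac{G^2}{8M}+\frac{r^2G_{\rm v}^2}{8M\tau^2}+\rho\,\Gamma_{\rm sym}(2n_{\rm a}+1)\;\ge\;2(1-\eta_1)\Gamma+\frac{G^2}{8M}+\rho G.\tag{13}$$

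The inequality follows by setting $n_{\rm a}=0$, inserting $\Gamma_{\rm sym}=G-G_{\rm v}$ and minimizing over $G_{\rm v}$. Its right-hand side is the expression that led to (10). The combined cooling of [5, 6] therefore cannot go below (10), however many atoms are used. Dividing $\Gamma$ between a lattice beam and a detection beam in fractions $\theta$ and $1-\theta$ does not help, because $\Gamma_{\rm sym}^2/\theta+G_{\rm v}^2/(1-\theta)\ge G^2$.

A passive optical controller instead returns $c(\omega)=R(\omega)d(\omega)$ plus vacuum noise, with $|R|\le1$. Equivalently, $s=\tilde Ro$ plus vacuum noise, where $\tilde R=(R-r)/(1-rR)$ also has modulus at most one. By (6), the Stokes and anti-Stokes rates are

$$A_\pm=L+M+K+2\sqrt{MK}\,{\rm Re}\,\tilde R(\mp\omega_{\rm m}).$$

Every such loop that cools thus obeys

$$\bar n=\frac{\Gamma_{\rm th}+A_+}{A_--A_+}\ge\frac{\Gamma_{\rm th}+L+(\sqrt M-\sqrt K)^2}{4\sqrt{MK}}.\tag{14}$$

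For a reciprocal link the right-hand side equals $x/4$.

## 4. Cooling limit for arbitrary controllers

We now drop the weak-coupling and high-$Q$ limits. The controller may be any causal quantum system that receives $d$ and produces $c$ and $F_{\rm fb}$. It may contain atoms, amplifiers, memories and adaptive measurements.

We assume that the closed loop has a unique solution, as it does for any nonzero latency. The joint state of membrane and controller at $t=0$ is arbitrary, but independent of the later inputs $b$, $u$ and $w$. Fix a time $t_{\rm f}$, set $A=a(t_{\rm f})$, and suppose that $n=\langle A^\dagger A\rangle$ is finite.

The argument uses the fact that the controller cannot distinguish membrane motion from a suitable fluctuation of $u$. The idea of transferring a signal to a loss port comes from quantum metrology [19, 20]. We combine it with a commutator constraint of the kind used for linear amplifiers [21], without assuming that the controller is linear.

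On $[0,t_{\rm f}]$ we define the response functions

$$g=\frac{\langle[A,b^\dagger(t)]\rangle}{\sqrt{\Gamma_{\rm m}}},\quad \tilde g=\frac{\langle[b(t),A]\rangle}{\sqrt{\Gamma_{\rm m}}},\quad \mu=\langle[A,u^\dagger(t)]\rangle,\quad \nu=\langle[u(t),A]\rangle.\tag{15}$$

A displacement $u\to u+\delta u$ changes $\langle A\rangle$ to first order by $\int(\mu\,\delta u+\nu\,\delta u^*)\,dt$, and similarly for $b$. With $\|\cdot\|$ the $L^2$ norm on this interval, we abbreviate

$$h_1=\|g\|,\qquad h_2=\|g-\tilde g\|,\qquad h=\min(h_1,h_2),\qquad \sigma=\|\mu\|+\|\nu\|.$$

These norms are finite because $n$ is, by the Bessel inequality used below.

**A sum rule for the response.** Take any smooth complex function $\alpha(t)$ with $\alpha(0)=0$, and put $\zeta=\dot\alpha+(i\omega_{\rm m}+\Gamma_{\rm m}/2)\alpha$. Displace the inputs according to

$$b\to b+\zeta/\sqrt{\Gamma_{\rm m}},\qquad u\to u-i\sqrt M(\alpha+\alpha^*).$$

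The displaced equations are solved by $a+\alpha$, with $c$, $d$, $F_{\rm fb}$ and all controller variables unchanged. Indeed, the shift of $u$ is imaginary and drops out of $f+f^\dagger$ in (1), while in (2) it cancels the shift of $a$.

By uniqueness, $A\to A+\alpha(t_{\rm f})$. Comparing with the first-order response, we find

$$\alpha(t_{\rm f})=\int_0^{t_{\rm f}}\left[g\zeta+\tilde g\zeta^*-j(\alpha+\alpha^*)\right]dt,\qquad j=i\sqrt M(\mu-\nu).\tag{16}$$

Since $\alpha$ is arbitrary, the terms in $\alpha$ and $\alpha^*$ balance separately. They are the weak form of

$$\begin{aligned}\dot g&=\left(i\omega_{\rm m}+\tfrac12\Gamma_{\rm m}\right)g-j,& g(t_{\rm f})&=1,\\ \dot{\tilde g}&=\left(-i\omega_{\rm m}+\tfrac12\Gamma_{\rm m}\right)\tilde g-j,& \tilde g(t_{\rm f})&=0.\end{aligned}\tag{17}$$

In particular, $g$ and $\tilde g$ are continuous and $h>0$. It also follows that

$$\begin{aligned}\partial_t|g|^2&=\Gamma_{\rm m}|g|^2-2\,{\rm Re}(g^*j),\\ \partial_t\left(|g|^2-|\tilde g|^2\right)&=\Gamma_{\rm m}\left(|g|^2-|\tilde g|^2\right)-2\,{\rm Re}\left[(g-\tilde g)^*j\right].\end{aligned}$$

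Choose a time $t_0$ at which $|g(t_0)|^2\le h_1^2/t_{\rm f}$, and integrate both identities from $t_0$ to $t_{\rm f}$. Since $\|j\|\le\sqrt M\sigma$, their last terms contribute at most $2\sqrt M\sigma h_1$ and $2\sqrt M\sigma h_2$, respectively. The terms in $|\tilde g|^2$ have a favourable sign and can be dropped. The stronger of the two resulting inequalities is

$$1-\left(\Gamma_{\rm m}+1/t_{\rm f}\right)h_1^2\le2\sqrt M\,\sigma h.\tag{18}$$

**The noise that accompanies the response.** Write $b=\sqrt{n_{\rm th}+1}\,b_1+\sqrt{n_{\rm th}}\,b_2^\dagger$ with vacuum fields $b_1$ and $b_2$, and purify the total state to $|\psi\rangle$. The vectors $y^\dagger(t)|\psi\rangle$, for $y\in\{b_1,b_2,u,w\}$, are orthogonal and $\delta$-normalized. Their overlaps with $A|\psi\rangle$ are $\langle[y,A]\rangle$, and their overlaps with $A^\dagger|\psi\rangle$ are $\langle[A,y^\dagger]\rangle^*$.

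The fields $b_1$, $b_2$ and $w$ enter the dynamics only through the combination $\sqrt{\Gamma_{\rm m}}\,b+i\sqrt L(w+w^\dagger)$. Hence

$$\langle[A,b_1^\dagger]\rangle=\sqrt{\Gamma_{\rm m}(n_{\rm th}+1)}\,g,\qquad \langle[b_2,A]\rangle=\sqrt{\Gamma_{\rm m}n_{\rm th}}\,g,$$

$$\langle[A,w^\dagger]\rangle=\langle[w,A]\rangle=i\sqrt L\,(g-\tilde g).$$

Because $[A,A^\dagger]=1$, the vectors $A|\psi\rangle$ and $A^\dagger|\psi\rangle$ have squared norms $n$ and $n+1$. Bessel's inequality gives

$$\begin{aligned}n&\ge\|\nu\|^2+\Gamma_{\rm m}n_{\rm th}h_1^2+Lh_2^2,\\ n+1&\ge\|\mu\|^2+\Gamma_{\rm m}(n_{\rm th}+1)h_1^2+Lh_2^2.\end{aligned}\tag{19}$$

**Combining the two constraints.** Let $P=n(n+1)$. Multiply the first line of (19) by $n+1$ and the second by $n$, and add them. We use the relations

$$(n+1)\|\nu\|^2+n\|\mu\|^2\ge\frac{P\sigma^2}{2n+1},\qquad (2n+1)n_{\rm th}+n=2P+(2n+1)(n_{\rm th}-n),$$

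of which the first is the Cauchy–Schwarz inequality. Subtracting $2Ph_1^2/t_{\rm f}$ from both sides and using $P\le n(2n+1)$ leads to

$$2P\left[1-\left(\Gamma_{\rm m}+1/t_{\rm f}\right)h_1^2\right]\ge\frac{P\sigma^2}{2n+1}+(2n+1)\left(Bh_1^2+Lh_2^2\right),\tag{20}$$

where $B=\Gamma_{\rm th}-(\Gamma_{\rm m}+2/t_{\rm f})\,n$. By (18), the left-hand side is at most

$$4P\sqrt M\,\sigma h\le\frac{P\sigma^2}{2n+1}+4MP(2n+1)h^2.$$

Therefore $4MPh^2\ge Bh_1^2+Lh_2^2$. If $B\ge0$, the right-hand side is at least $(B+L)h^2$, so that $4MP\ge B+L$. We conclude that either $B<0$, which means $n>\Gamma_{\rm th}/(\Gamma_{\rm m}+2/t_{\rm f})$, or

$$4Mn(n+1)+\left(\Gamma_{\rm m}+2/t_{\rm f}\right)n\ge\Gamma_{\rm th}+L.\tag{21}$$

Letting $t_{\rm f}\to\infty$ gives our first main result. *Every controller satisfies $\liminf n\ge\min(n_{\rm th},\bar n_*)$, where $\bar n_*$ is the non-negative root of*

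$$\boxed{\,4M\,\bar n_*(\bar n_*+1)+\Gamma_{\rm m}\bar n_*=\Gamma_{\rm th}+L.\,}\tag{22}$$

Whenever any cooling is possible, the minimum is thus $\bar n_*$. No rotating-wave approximation was made for the optical coupling.

The proof extends to several beams with independent losses. One then has $j=i\sum_k\sqrt{M_k}(\mu_k-\nu_k)$, and Cauchy–Schwarz shows that (22) holds with $M=\sum_kM_k$ and $L=\sum_kL_k$. This includes double-pass arrangements such as the resonant one in [12].

In the high-$Q$ limit, (22) reads $2\bar n_*+1=\sqrt{1+x}$. If all loss occurs in the lines, so that $r=\sqrt{\eta_1\eta_2}$, it becomes

$$\bar n_*(\bar n_*+1)=\frac{(1-\eta_1)(1-\eta_2)}{4\eta_2}+\frac{1-\eta_1\eta_2}{4\eta_2C_{\rm q}}.\tag{23}$$

For $\eta_1=0$ we recover (9). Homodyne feedback is therefore optimal among all quantum controllers when there is no coherent path to the membrane.

When such a path exists, the established methods fall short. For $\rho>0$ and $x>0$, the triangle inequality shows that (10) is strictly larger than $\sqrt{1+x}$. On a reciprocal link, the passive limit (14) equals $\bar n_*(\bar n_*+1)$.

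## 5. Feedback-assisted cooling with a recycled lattice

Equations (5) and (6) show what an optimal controller has to do. It must read $Y_o$ and produce a damping force of adjustable strength without adding noise to $X_s$. The lattice atoms already couple to $Y_o$. The obstacle is the vacuum field $v$.

We therefore make two changes to the hybrid system. First, the light leaving the lattice is returned to the lattice input without loss, after a quadrature rotation by $\pi/2$ and a delay $t_{\rm d}=\pi/(2\omega_{\rm m})$:

$$X_v(t)=Y_{\rm out}(t-t_{\rm d}),\qquad Y_v(t)=-X_{\rm out}(t-t_{\rm d}).\tag{24}$$

The carrier is restored at a highly unbalanced beam splitter. Second, the feedback signal is obtained by measuring the atomic motion.

The individual ingredients are known. Quarter-period loops appear in [12, 15], backaction cancellation in looped geometries in [22], and an oscillator as a nondemolition meter for light in [23]. Their combination has a property that we now derive.

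From (2) and (11) we have

$$X_{\rm out}=rX_v+\tau(X_u-k_{\rm a}q_{\rm a}),\qquad Y_{\rm out}=rY_v+\tau Y_o,\qquad X_s=\frac{X_v-rX_{\rm out}}{\tau}.$$

Inserting (24) in the frequency domain, with $z=e^{i\omega t_{\rm d}}$, gives

$$X_s=\frac{\tau^2z\,Y_o-r(1+z^2)(X_u-k_{\rm a}q_{\rm a})}{1+r^2z^2}.\tag{25}$$

At the mechanical frequency $z=i$, and this reduces to $X_s=iY_o$ for every $r$ and every atom number. The loop supplies the damping $G_0=4\sqrt{MK}$. Meanwhile the atoms record $Y_o$, and their optical force on the membrane cancels.

Let a separate probe of strength $k_{\rm p}$ and efficiency $\eta_{\rm p}$ measure $q_{\rm a}$. Its record $I$ has imprecision PSD $1/(2\eta_{\rm p}k_{\rm p}^2)$, and it exerts a force with PSD $k_{\rm p}^2/2$ on the atoms. Since $\chi_{\rm a}(\omega_{\rm m})=i/\Gamma_{\rm a}$, the record at resonance is $I=(ik_{\rm a}/\Gamma_{\rm a})(Y_o+N)$. The added noise $N$ has PSD

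$$\frac{\epsilon}{2}=\frac1{k_{\rm a}^2}\left[\Gamma_{\rm a}(2n_{\rm a}+1)+\frac{k_{\rm p}^2}{2}+\frac{\Gamma_{\rm a}^2}{2\eta_{\rm p}k_{\rm p}^2}\right].$$

The best probe strength is $k_{\rm p}^2=\Gamma_{\rm a}/\sqrt{\eta_{\rm p}}$, for which

$$\epsilon=\frac{2n_{\rm a}+1+\eta_{\rm p}^{-1/2}}{2C_{\rm a}}.\tag{26}$$

A large atomic cooperativity thus compensates for both warm atoms and an inefficient probe.

We apply the proportional feedback $F_{\rm fb}=(G-G_0)\Gamma_{\rm a}I/(2\sqrt M\,k_{\rm a})$. Together with (6), the total force at resonance is

$$F=iGq+2\sqrt M\,X_u+2\sqrt L\,X_w+\frac{i}{2\sqrt M}\left[GY_u+(G-G_0)N\right].\tag{27}$$

Before using (7) we check stability. The poles of (25) lie at ${\rm Im}\,\omega=\ln|r|/t_{\rm d}<0$. The atoms are driven by $Y_o$, which by (5) does not contain the loop fields, so their poles are those of $\chi_{\rm a}$. Hence $\Sigma$ is bounded and analytic in a half-plane that extends below the real axis, and the force noise has a bounded, continuous PSD.

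The closed-loop poles solve $(\Gamma_{\rm m}/2-i\omega)^2+\omega_{\rm m}^2=\omega_{\rm m}\Sigma(\omega)$. At weak coupling, Rouché's theorem leaves exactly two roots in that half-plane. To leading order they are $\pm\omega_{\rm m}-i(\Gamma_{\rm m}+G)/2$, so the system is stable for $G>0$.

Equation (27) gives $S_F=2M+2L+[G^2+\epsilon(G-G_0)^2]/(8M)$, and (7) yields

$$\bar n=\frac1{\Gamma_{\rm m}+G}\left[\Gamma_{\rm th}+L+\frac{(G-4M)^2+\epsilon\,(G-G_0)^2}{16M}\right].\tag{28}$$

We choose $G=4M(2\bar n_*+1)$ and use (22) to find

$$\bar n=\bar n_*+\frac{\epsilon\,(G-G_0)^2}{16M(\Gamma_{\rm m}+G)}.\tag{29}$$

This is our second main result. *The excess over $\bar n_*$ vanishes as $1/C_{\rm a}$, so that $\bar n_*$ is the exact cooling limit at weak coupling.* For $r=0$ no lattice forms, but then (7) and (8) with $S\to0$ reproduce (28) with $\epsilon=0$.

For a reciprocal link $G_0=4M$. Minimizing (28) over $G$ in the high-$Q$ limit then gives

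$$4\bar n\,(1+\eta_{\rm a}\bar n)=x,\qquad \eta_{\rm a}=\frac1{1+\epsilon},\tag{30}$$

where $\eta_{\rm a}$ is the efficiency of the atomic meter.

The methods can now be compared through the largest heating ratio $x$ that each tolerates at a target occupation $\bar n$. It is $4\bar n$ for passive loops, and at most $4\bar n(\bar n+1-r)$ for squeezed-light feedback or conventional combined cooling. The recycled lattice beats the first for every $\eta_{\rm a}>0$, and the second whenever $(1-\eta_{\rm a})\bar n<r$. At $\bar n=1$, the tolerable $x$ rises from $8-4r$ to $8$ as $\eta_{\rm a}\to1$. The gain approaches a factor of two for a low-loss link.

**Table 1.** Occupations from the closed formulas for an assumed link with $\eta_1=\eta_2=r=0.9$, at weak coupling and high $Q$. All optics, detectors and squeezers outside the link are taken as ideal. For $n_{\rm a}=0$ and $\eta_{\rm p}=1$, the value $\eta_{\rm a}=1/2$ corresponds to $C_{\rm a}=1$.

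| Method | $C_{\rm q}=10^{-3}$ | $0.03$ | $0.1$ | $1$ | $C_{\rm q}$ for $\bar n=1$ |
|---|---|---|---|---|---|
| Homodyne feedback (9) | 16.2 | 2.59 | 1.25 | 0.245 | 0.141 |
| Squeezed light, and bound for combined cooling (10) | 7.22 | 1.28 | 0.680 | 0.191 | 0.048 |
| Best passive loop (14) | 52.8 | 1.76 | 0.531 | 0.0556 | 0.053 |
| Recycled lattice, $\eta_{\rm a}=1/2$ (30) | 9.32 | 1.13 | 0.436 | 0.0541 | 0.035 |
| Recycled lattice, $\eta_{\rm a}\to1$, equal to $\bar n_*$ | 6.78 | 0.918 | 0.383 | 0.0528 | 0.026 |

At $C_{\rm q}=10^{-3}$, homodyne feedback gives about the occupation measured in [6]. The tenfold increase in $Q$ and tenfold reduction in mass envisaged there would raise $C_{\rm q}$ a hundredfold. The table is not a prediction for that apparatus, since the link parameters are assumed.

## 6. Summary and experimental prospects

We have shown that the rates $M$ and $L$ of a lossy link, together with the mechanical bath, fix the lowest occupation available to any remote controller. A hybrid system approaches this value when the lattice light is recycled and the atoms serve as the meter for electronic feedback. The scheme combines the low noise of a passive loop with the adjustable gain of measurement-based feedback. Within the model, no other controller can improve on it.

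The bound assumes the linearized, resonant, broad-cavity model (1)–(3) at constant intracavity power. It does not cover changes to the optomechanical device itself, such as a detuned or sideband-resolving cavity, an intracavity squeezer or modulation of the mechanical spring. At strong coupling the bound remains valid, but we have not shown that it can be reached there.

An experiment would need a low-loss return path with a quarter-period delay, which is $0.95\,\mu$s for the 264 kHz mode of [6]. It would also need a continuous readout of the collective atomic motion, with $C_{\rm a}$ of order $n_{\rm a}+1$ or larger. At finite $C_{\rm a}$ the occupation depends continuously on loss in the return path, so the advantage survives a sufficiently small loss.

The cancellation in (25) is exact only at $\omega_{\rm m}$, so the weak-coupling requirement becomes stricter as $C_{\rm a}$ and $r$ grow. Absorption by the atoms and collective lattice instabilities [24] lie outside our single-mode description and will restrict the usable atom number.
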